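\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.2in]{geometry}

\newcommand{\bn}{\mathbb N}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bh}{\mathbb H}
\newcommand{\cE}{\mathcal E}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\isom}{Isom}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\arcsinh}{arcsinh}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{problem}{Problem}
\newtheorem*{ThmA}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\title[Isometry groups of infinite-genus surfaces via self-covers]{Isometry groups of infinite-genus hyperbolic surfaces via self-covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aougab, Patel, and Vlamis described the isometry groups of complete hyperbolic metrics on an orientable infinite-genus 2-manifold with no planar ends. We give a short proof of their theorem. One covering construction realizes both the finite and the infinite groups. The facts needed about end spaces come from a compactness argument and an Eilenberg swindle, with no use of the Mann--Rafi theory of maximal ends.
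\end{abstract}

\maketitle

\section{Introduction}

Greenberg \cite{Greenberg} showed that any finite group is the full symmetry group of some closed hyperbolic surface. Winkelmann \cite{Winkelmann} and Allcock \cite{Allcock} obtained all countable groups by allowing noncompact surfaces. In these results the surface is chosen after the group. Aougab, Patel, and Vlamis \cite{APV} fixed the surface first. Call a group \emph{realizable} on a 2-manifold $S$ if it is isomorphic to the full isometry group of a complete hyperbolic metric on $S$.

\begin{problem}
Given $S$, decide which groups are realizable on $S$.
\end{problem}

Their answer in infinite genus uses three notions. The end space $\cE$ of $S$ is \emph{self-similar} if, in every finite partition of $\cE$ into clopen sets, some part has an open subset homeomorphic to $\cE$. It is \emph{doubly pointed} if exactly two ends have finite $\Homeo(S)$-orbit. A subsurface is \emph{non-displaceable} if it meets its image under every homeomorphism of $S$. The purpose of this paper is a short proof of their main theorem, \cite[Theorem~6.2]{APV}.

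\begin{ThmA}[Aougab--Patel--Vlamis]
Let $S$ be an orientable 2-manifold of infinite genus, none of whose ends is planar.
\begin{enumerate}
\item If $\cE$ is self-similar, the groups realizable on $S$ are exactly the countable groups.
\item If $\cE$ is doubly pointed, every group realizable on $S$ is virtually cyclic.
\item If some compact subsurface of $S$ is non-displaceable, the groups realizable on $S$ are exactly the finite groups.
\end{enumerate}
At least one of these three hypotheses holds for $S$.
\end{ThmA}

The proof in \cite{APV} assembles vertex and edge surfaces along a Cayley graph, with separate models for finite and infinite groups. A back-and-forth argument puts self-similar end spaces in a normal form. Both that step and the last assertion of the theorem use the preorder on ends introduced by Mann and Rafi \cite{MannRafi}, and the last assertion quotes their structure results for maximal ends. Artigiani, Randecker, Sadanand, Valdez, and Weitze-Schmith\"usen \cite{ARSVW} later proved an analog for translation surfaces, with no edge surfaces, and sharpened the theorem to a trichotomy. They take over the topological results of \cite{APV}. The structure of self-similar end spaces is developed further in \cite{MalesteinTao,Vlamis}.

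Our proof differs in four places.
\begin{itemize}
\item We build no model surfaces. We cut $S$ itself along nonseparating curves and reglue copies of the result. The same cover serves for finite and infinite groups.
\item The normal form $\cE\ssm\{x\}\cong\bn\times(\cE\ssm\{x\})$ of \cite[Lemma~5.7]{APV} comes from a swindle. The same swindle gives a local test for self-similarity.
\item For the last assertion we take a limit of displacing homeomorphisms. This gives an attracting end and a repelling end. Either they are the two ends of a doubly pointed space, or one of them passes the test. No order on ends is needed.
\item For (2) we exhibit a cyclic subgroup of finite index directly. This replaces the two homomorphisms to $\bz$ used in \cite{APV}.
\end{itemize}
The only outside inputs are the classification of surfaces and textbook facts on pairs of pants and Fuchsian groups.

Several of the ideas are borrowed. Gluing along a Cayley graph, and excluding extra isometries with short curves of distinct lengths, come from \cite{Allcock,APV}. Repeating each gluing infinitely often in order to merge ends comes from \cite{APV}. The swindle has the form of Pe\l czy\'nski's decomposition method \cite{Pelczynski}. The limit argument imitates the convergence property of Gehring and Martin \cite{GehringMartin}, and the proof of (2) is in the manner of Hopf's work on two-ended groups \cite{Hopf}.

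\subsection*{Outline}
Section~\ref{sec:prelim} collects the classical facts we use. Section~\ref{sec:cover} constructs the cover, its metric, and its end space. Section~\ref{sec:two} treats doubly pointed end spaces, and Section~\ref{sec:ss} self-similar ones. Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:more}, which is not needed for that theorem, recovers the results of \cite{APV} on regular covers and on countable end spaces.

\section{Preliminaries}\label{sec:prelim}

A 2-manifold is connected, second countable, and without boundary. Throughout, $S$ is an orientable infinite-genus 2-manifold with no planar ends, and $\cE=\cE(S)$ is its end space. Finite sets count as countable.

\subsection{Ends and the classification of surfaces}

Let $X$ be a 2-manifold, and let $L_1\subset L_2\subset\cdots$ be compact sets such that each compact subset of $X$ lies in one of them. An \emph{end} of $X$ is a nested sequence $U_1\supset U_2\supset\cdots$ in which $U_n$ is a component of $X\ssm L_n$. It is \emph{planar} if some $U_n$ has genus zero. If $U\subset X$ is open with compact frontier, we write $\widehat U$ for the set of ends with $U_n\subset U$ for large $n$, and call $U$ a \emph{neighborhood} of these ends. The sets $\widehat U$ form a basis of clopen sets for a compact metrizable space $\cE(X)$. This space does not depend on the $L_n$, and $\Homeo(X)$ acts on it.

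We use the following case of the classification of surfaces \cite{Richards}.

\begin{Thm}[Ker\'ekj\'art\'o, Richards]\label{thm:class}
Two noncompact orientable 2-manifolds with no planar ends are homeomorphic if their end spaces are. Every nonempty closed subset of the Cantor set occurs as such an end space.
\end{Thm}

We also use that a compact Hausdorff space is determined by the complement of any one of its points, being the one-point compactification of that complement.

Fix a canonical exhaustion of $S$ \cite[Chapter~I]{AhlforsSario}. This is an exhaustion by compact connected subsurfaces $K_n\subset\operatorname{int}K_{n+1}$ such that each component $U$ of $S\ssm K_n$ has noncompact closure and is bounded by a single circle. The compact connected surface $\overline U\cap K_{n+1}$ is called a \emph{block of level $n$}. As no end is planar, every such $U$ has infinite genus. After passing to a subsequence, we may therefore assume that $K_1$ and all blocks have genus at least two. We metrize $\cE$ by $d(e,e')=1/n$, where $K_n$ is the first term that separates $e$ from $e'$.

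\subsection{Hyperbolic geometry}

The following facts are in \cite[Section~3.1]{Buser}. There is a hyperbolic pair of pants with any three prescribed positive lengths for its geodesic boundary components, or \emph{cuffs}. The cuffs are its only simple closed geodesics. Any two cuffs are joined by a unique shortest arc, their \emph{seam}. The cuffs have pairwise disjoint annular neighborhoods, or \emph{half-collars}, of width $\arcsinh(1/\sinh(\ell/2))$, where $\ell$ is the length of the cuff. This width exceeds $1$ when $\ell<1$.

The next lemma is also classical, and we recall the proof.

\begin{Lem}\label{lem:proper}
Let $X$ be $S$ with a complete hyperbolic metric. Then $\isom(X)$ is countable, and for each compact $C\subset X$ only finitely many isometries $f$ satisfy $f(C)\cap C\ne\varnothing$.
\end{Lem}

\begin{proof}
Write $X=\Gamma\backslash\bh$, so that $\isom(X)=N/\Gamma$, where $N$ is the normalizer of $\Gamma$ in $\isom(\bh)$. The Fuchsian group $\Gamma$ is non-elementary, so it contains two hyperbolic elements with different axes. Since $\Gamma$ is discrete, an element of $N$ close enough to the identity commutes with both. It then fixes at least three points at infinity, so it is trivial. Thus $N$ is discrete. It is therefore countable and acts properly discontinuously on $\bh$, and both properties pass to the action of $N/\Gamma$ on $X$.
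\end{proof}

\section{Countable groups as deck groups}\label{sec:cover}

Let $G$ be a countable group. The construction depends on a sequence $g_1,g_2,\dots$ in $G$ and on a set of blocks, called \emph{marked}. Both are specified in Section~\ref{sec:ends}.

In the interior of each marked block $B$, choose a simple closed curve $a_B$ that does not separate $B$. Cut $S$ along all these curves. The resulting surface $R$ has two boundary circles $a_B^+$ and $a_B^-$ for each marked $B$. Form $X$ from $G\times R$ by gluing, as in $S$,
\[
\{g\}\times a_B^+\quad\text{to}\quad\{gg_n\}\times a_B^-\qquad(g\in G,\ B\text{ marked of level }n).
\]
The projection $p\colon X\to S$ is a covering map, and left multiplication gives an action of $G$ on $X$ that is simply transitive on each fiber. So if $X$ is connected, it is an orientable regular cover of $S$ with deck group $G$.

\subsection{The metric}

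\begin{Lem}\label{lem:metric}
If $X$ is connected, it has a complete hyperbolic metric with $\isom(X)=G$.
\end{Lem}

\begin{proof}
Cut $K_1$ and each block into finitely many pairs of pants, using the curves $a_B$ among the cuffs. Give the cuffs pairwise distinct lengths in $(0,1)$, and glue the corresponding hyperbolic pants to get a metric on $S$.

Only one twist parameter matters. Let $c$ be a component of $\partial K_1$, and let $P$ and $P'$ be the pants adjacent to $c$. The curve $c$ separates $S$, and neither side is a one-holed torus. So each of $P$ and $P'$ has three distinct cuffs, and they share only $c$. Choose a seam of $P$ and a seam of $P'$ that end on $c$, and twist so that their endpoints on $c$ are neither equal nor antipodal.

A path from $K_1$ to $S\ssm K_{n+1}$ crosses a half-collar at each of the levels $1,\dots,n$, so it has length at least $n$. Hence the metric on $S$ is complete, and so is its lift to $X$. The group $G$ acts on $X$ by isometries.

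Since $R$ is a union of pants, $X$ is tiled by isometric copies of the pants of $S$. A simple closed geodesic in $X$ that is not a cuff must cross a cuff and leave its collar, so it is longer than $1$. The cuffs of $X$ are thus exactly the simple closed geodesics of length less than $1$. Two of them have the same length only if they cover the same cuff of $S$, that is, only if they are in the same $G$-orbit.

Let $f\in\isom(X)$, and let $\tilde c$ be a lift of $c$. Then $f$ permutes the cuffs and the pants, and after composing with an element of $G$ we have $f(\tilde c)=\tilde c$. The two pants adjacent to $\tilde c$ are copies of $P$ and $P'$, whose five cuffs have different lengths. So $f$ preserves each of these pants, each of their cuffs, and hence each of their seams. It therefore fixes two points of $\tilde c$ that are neither equal nor antipodal. Thus $f$ fixes $\tilde c$ pointwise and preserves its two sides, so $f$ is the identity.
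\end{proof}

\subsection{The ends}\label{sec:ends}

Choose the sequence $(g_n)$ so that each element of $G$ appears infinitely often. If $G$ is finite, mark every block. If $G$ is infinite, fix an end $x=(U_n)$, where $U_n$ is a component of $S\ssm K_n$, and mark only the blocks $\overline U_n\cap K_{n+1}$.

\begin{Lem}\label{lem:ends}
The surface $X$ is connected and has no planar ends. If $G$ is finite, then $\cE(X)\cong\cE$. If $G$ is infinite, then $\cE(X)$ is the one-point compactification of $G\times(\cE\ssm\{x\})$.
\end{Lem}

\begin{proof}
For $A\subset S$ and $g\in G$, let $A^g\subset X$ be the part of the sheet $\{g\}\times R$ lying over $A$. A marked block stays connected, with positive genus, when it is cut along its curve. So $S^g$ is connected, and $U^g$ is connected and has positive genus for each component $U$ of $S\ssm K_n$.

Suppose that $U$ contains marked blocks of all large levels. Given $g,h\in G$, one of these blocks has a level $m$ with $g_m=g^{-1}h$, so $U^g$ meets $U^h$. Hence $p^{-1}(U)$ is connected. This applies to every $U$ when $G$ is finite, and to each $U_n$ when $G$ is infinite. Since every sheet meets $p^{-1}(U)$, it follows that $X$ is connected.

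If $G$ is finite, the compact sets $p^{-1}(K_n)$ exhaust $X$. Their complementary components are the sets $p^{-1}(U)$, which are nested just as the sets $U$ are. So $\cE(X)\cong\cE$.

If $G$ is infinite, write it as an increasing union of finite sets $F_n$. The compact sets $L_n=\bigcup_{g\in F_n}K_n^g$ exhaust $X$. A component $U\neq U_n$ of $S\ssm K_n$ contains no marked block. So for $g\in F_n$, the set $U^g$ is a component of $X\ssm L_n$ that projects homeomorphically onto $U$. The rest of $X\ssm L_n$ is
\[
W_n=p^{-1}(U_n)\cup\bigcup_{g\notin F_n}(S^g\ssm L_n).
\]
For $g\notin F_n$, the set $S^g\ssm L_n$ is a sheet with some boundary circles removed. It is connected and meets the connected set $p^{-1}(U_n)$. Hence $W_n$ is connected, and $(W_n)$ is an end of $X$.

Every other end of $X$ lies in one of the components $U^g$, and $p$ identifies the open set $\widehat{U^g}$ with $\widehat U$. For fixed $g$ these identifications are compatible, and the sets $\widehat U$ that occur cover $\cE\ssm\{x\}$. Different $g$ give disjoint sets of ends. So the complement of $(W_n)$ in $\cE(X)$ is homeomorphic to $G\times(\cE\ssm\{x\})$.

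In both cases each complementary component of the exhaustion contains some $U^g$, so it has positive genus. Hence no end of $X$ is planar.
\end{proof}

Lemmas~\ref{lem:metric} and~\ref{lem:ends}, together with Theorem~\ref{thm:class}, give:

\begin{Thm}\label{thm:realize}
Let $G$ be a countable group. Suppose that $G$ is finite, or that $\cE\ssm\{x\}\cong\bn\times(\cE\ssm\{x\})$ for some end $x$. Then $G$ is realizable on $S$, and it is the deck group of a regular covering $S\to S$. \qed
\end{Thm}

\section{Doubly pointed spaces}\label{sec:two}

\begin{Prop}\label{prop:two}
Let $X$ be $S$ with a complete hyperbolic metric. If $\isom(X)$ preserves a set $\{e_+,e_-\}$ of two ends, then it is virtually cyclic.
\end{Prop}

\begin{proof}
The subgroup $\Lambda$ fixing both ends has index at most two, and we may assume that it is infinite. For large $n$, some component $\gamma$ of $\partial K_n$ separates $S$ into neighborhoods $U_+$ of $e_+$ and $U_-$ of $e_-$. By Lemma~\ref{lem:proper}, some $f\in\Lambda$ moves $\gamma$ off itself, say into $U_+$. The connected set $\overline U_-$ misses $f(\gamma)$. It meets $f(U_-)$, because $U_-$ and $f(U_-)$ are both neighborhoods of $e_-$. Therefore
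\[
\overline U_-\subset f(U_-)\qquad\text{and, taking complements,}\qquad f(\overline U_+)\subset U_+.
\]
In particular, $f$ has infinite order.

Take any $K_m$ containing $\gamma$ in its interior. By Lemma~\ref{lem:proper}, $f^n(\gamma)$ misses $K_m$ for all large $n$. As $K_m$ is connected and meets $U_-\subset f^n(U_-)$, it then lies in $f^n(U_-)$. So the connected set $f^n(\overline U_+)$ lies in a single component of $S\ssm K_m$, necessarily the neighborhood of $e_+$. Thus $f^n(\overline U_+)$ shrinks to $e_+$ as $n\to\infty$. Symmetrically, $f^{-n}(\overline U_-)$ shrinks to $e_-$.

Choose a compact connected set $C\supset\gamma\cup f(\gamma)$. Then $L=\bigcup_{n\in\bz}f^n(C)$ is connected and meets every neighborhood of $e_+$ and of $e_-$. For $h\in\Lambda$, it therefore meets both $h(U_+)$ and $h(U_-)$, and so it meets $h(\gamma)$. Hence $f^{-n}h(C)\cap C\neq\varnothing$ for some $n$. Only finitely many isometries fail to displace $C$, so $\langle f\rangle$ has finite index in $\Lambda$.
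\end{proof}

\section{Absorbing ends and self-similarity}\label{sec:ss}

In this section, neighborhoods are open subsets of $\cE$. A \emph{copy} of a clopen set $A\subset\cE$ is an open subset of $\cE$ homeomorphic to $A$. Copies are compact, and hence clopen.

\begin{Def}
A clopen set $A$ \emph{approaches} $x\in\cE$ if, for every neighborhood $U$ of $x$, there is a copy of $A$ in $U\ssm\{x\}$. The end $x$ is \emph{absorbing} if every other end has a clopen neighborhood that approaches $x$.
\end{Def}

If $A$ approaches $x$, then so do its clopen subsets. The following observation is how we keep a copy off the point $x$.

\begin{Lem}\label{lem:avoid}
Let $U$ be a neighborhood of $x$ disjoint from a clopen set $A$. If there is an open embedding $f\colon A\cup U\to U$, then $U\ssm\{x\}$ contains a copy of $A$.
\end{Lem}

\begin{proof}
Since $A$ and $f(A)$ are disjoint, $f(A)$ and $f^2(A)$ are disjoint copies of $A$ in $U$. At most one of them contains $x$.
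\end{proof}

\begin{Lem}\label{lem:absorbing}
If $\cE$ is self-similar, then it has an absorbing end.
\end{Lem}

\begin{proof}
There is an end $x$ all of whose neighborhoods contain a copy of $\cE$. Otherwise, by compactness, finitely many clopen sets containing no copy of $\cE$ would cover $\cE$. Making them disjoint would contradict self-similarity.

Let $A$ be a clopen set missing $x$, and let $U$ be a neighborhood of $x$ disjoint from $A$. Lemma~\ref{lem:avoid} applies to the restriction of an open embedding $\cE\to U$. So $A$ approaches $x$.
\end{proof}

\begin{Lem}\label{lem:swindle}
Let $x$ be absorbing, and put $Y=\cE\ssm\{x\}$. Then $Y\cong\bn\times Y$, and $\cE$ is self-similar.
\end{Lem}

\begin{proof}
Cover $Y$ by countably many clopen subsets of $\cE$ that miss $x$ and approach $x$. Removing from each set its predecessors gives a partition $Y=\bigsqcup_{i\in\bn}A_i$ into sets of the same kind, some possibly empty.

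Let $U$ be any clopen neighborhood of $x$. Enumerate the pairs $(n,i)\in\bn\times\bn$. For the $k$th pair $(n,i)$, choose a copy of $A_i$ in $U\ssm\{x\}$ that lies within $1/k$ of $x$ and is disjoint from the earlier choices. This is possible because the earlier choices form a compact set missing $x$. The chosen copies are open and form a locally finite family in $Y$. So their union is clopen in $Y$ and homeomorphic to $\bn\times Y$. Thus
\[
U\ssm\{x\}\cong(\bn\times Y)\sqcup C
\]
for some set $C$ that is clopen in $Y$. Now $\bn\times Y=(\bn\times C)\sqcup(\bn\times(Y\ssm C))$, and adding one more copy of $C$ to $\bn\times C$ does not change it up to homeomorphism. Therefore
\[
U\ssm\{x\}\cong\bn\times Y.
\]
Taking $U=\cE$ gives $Y\cong\bn\times Y$. For general $U$ we then have $U\ssm\{x\}\cong Y$, and so $U\cong\cE$. In any finite clopen partition of $\cE$, the part containing $x$ is such a set $U$. Hence $\cE$ is self-similar.
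\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to show that the three hypotheses cover every $S$.

\begin{Thm}\label{thm:cases}
If every compact subsurface of $S$ is displaceable, then $\cE$ is self-similar or doubly pointed.
\end{Thm}

\begin{proof}
Choose $f_n\in\Homeo(S)$ with $f_n(K_n)\cap K_n=\varnothing$. As $K_n$ is connected, there are components $U_n$ and $V_n$ of $S\ssm K_n$ with $f_n(K_n)\subset U_n$ and $f_n^{-1}(K_n)\subset V_n$. The set $S\ssm V_n$ is connected, contains $K_n$, and misses $f_n^{-1}(K_n)$. So $f_n$ carries it into $U_n$, and hence $f_n(\cE\ssm\widehat V_n)\subset\widehat U_n$.

The sets $\widehat U_n$ and $\widehat V_n$ are nonempty and have diameter less than $1/n$. Along a subsequence they converge to ends $x$ and $y$, respectively, and these satisfy:
\begin{itemize}
\item[$(*)$] for all neighborhoods $U$ of $x$ and $V$ of $y$ in $\cE$, there is $f\in\Homeo(S)$ with $f(\cE\ssm V)\subset U$.
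\end{itemize}
Property $(*)$ is symmetric in $x$ and $y$, as one sees by inverting $f$. It also persists when $y$ is replaced by $h(y)$ for $h\in\Homeo(S)$, as one sees by using $fh^{-1}$. If $x=y$ and some homeomorphism moves $y$, we make such a replacement. We are then in one of two cases.

\emph{Case 1: the set $\{x,y\}$ is $\Homeo(S)$-invariant.} By $(*)$, a clopen set missing $x$ and $y$ can be moved into any neighborhood of $x$. By invariance, its image misses $x$. If $x=y$, this shows that $x$ is absorbing, so $\cE$ is self-similar by Lemma~\ref{lem:swindle}. If $x\ne y$, it shows that the orbit of every other end accumulates at $x$, so $\cE$ is doubly pointed.

\emph{Case 2: $x\neq y$, and $\{x,y\}$ is not invariant.} By symmetry, we may assume that $h(y)\notin\{x,y\}$ for some $h\in\Homeo(S)$. Let $A$ be a clopen set missing $x$ and $y$, and let $U$ be a clopen neighborhood of $x$ missing $A$ and $y$. Applying $(*)$ with $V=\cE\ssm(A\cup U)$ gives $f$ with $f(A\cup U)\subset U$. By Lemma~\ref{lem:avoid}, $A$ approaches $x$. So every end outside $\{x,y\}$ has a clopen neighborhood that approaches $x$. This includes $h(y)$, and applying $h^{-1}$ gives such a neighborhood of $y$. Thus $x$ is absorbing, and $\cE$ is self-similar by Lemma~\ref{lem:swindle}.
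\end{proof}

\begin{Thm}\label{thm:main}
Let $S$ be an orientable 2-manifold of infinite genus, none of whose ends is planar.
\begin{enumerate}
\item If $\cE$ is self-similar, the groups realizable on $S$ are exactly the countable groups.
\item If $\cE$ is doubly pointed, every group realizable on $S$ is virtually cyclic.
\item If some compact subsurface of $S$ is non-displaceable, the groups realizable on $S$ are exactly the finite groups.
\end{enumerate}
At least one of these three hypotheses holds for $S$.
\end{Thm}

\begin{proof}
(1) Realizable groups are countable by Lemma~\ref{lem:proper}. Conversely, Lemmas~\ref{lem:absorbing} and~\ref{lem:swindle} supply the end $x$ required by Theorem~\ref{thm:realize}.

(2) Every homeomorphism preserves the set of two ends with finite orbit, so Proposition~\ref{prop:two} applies.

(3) Realizable groups are finite by Lemma~\ref{lem:proper}, applied to the non-displaceable subsurface. Finite groups are realizable by Theorem~\ref{thm:realize}.

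The last assertion is Theorem~\ref{thm:cases}.
\end{proof}

\section{Regular covers and countable end spaces}\label{sec:more}

Since our surfaces were built as covers of $S$, Theorem~\ref{thm:realize} and Lemmas~\ref{lem:absorbing} and~\ref{lem:swindle} also give \cite[Theorem~7.2]{APV}.

\begin{Thm}
Every finite group is the deck group of a regular covering $S\to S$. If $\cE$ is self-similar, so is every countable group. \qed
\end{Thm}

Now let $\cE$ be countable, and write $\cE^\alpha$ for its $\alpha$th Cantor--Bendixson derivative. There is a unique $\alpha$ for which $\cE^\alpha$ is finite and nonempty. The \emph{characteristic system} $(\alpha,n)$, where $n=|\cE^\alpha|$, determines $\cE$ up to homeomorphism \cite{MS}. We recover \cite[Theorem~4.18]{APV}, using one more classical fact: a connected surface on which an infinite virtually cyclic group acts properly discontinuously and cocompactly has two ends \cite{Hopf}.

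\begin{Thm}
Let $\cE$ be countable with characteristic system $(\alpha,n)$. The groups realizable on $S$ are exactly
\begin{enumerate}
\item the countable groups, if $n=1$;
\item the virtually cyclic groups, if $n=2$ and $\alpha$ is a successor ordinal;
\item the finite groups, if $n\ge3$, or if $n=2$ and $\alpha$ is a limit ordinal.
\end{enumerate}
\end{Thm}

\begin{proof}
If $n=1$, each clopen neighborhood of the point of $\cE^\alpha$ has characteristic system $(\alpha,1)$, so $\cE$ is self-similar. If $n\geq3$, at least three ends have finite orbit, and a clopen partition separating the points of $\cE^\alpha$ shows that $\cE$ is not self-similar. So $S$ has a compact non-displaceable subsurface. Theorem~\ref{thm:main} settles both cases.

Let $\cE^\alpha=\{e_+,e_-\}$. Finite groups are realizable by Theorem~\ref{thm:realize}, and realizable groups are virtually cyclic by Proposition~\ref{prop:two}.

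Suppose that $\alpha$ is a limit and that some metric has infinitely many isometries. Take $f$ and $U_+$ from the proof of Proposition~\ref{prop:two}. The clopen set $A=\widehat U_+\ssm f(\widehat U_+)$ misses $\cE^\alpha$, so by compactness it misses $\cE^\beta$ for some $\beta<\alpha$. Its translates under powers of $f$ cover $\cE\ssm\{e_+,e_-\}$. Hence $\cE^\beta$ is finite, a contradiction.

Finally, let $\alpha=\beta+1$, and let $G$ be infinite and virtually cyclic, with generators $g_1,\dots,g_k$. Let $Q$ be an orientable 2-manifold with no planar ends whose end space has characteristic system $(\beta,1)$. Apply the construction of Section~\ref{sec:cover} to $Q$, marking one block at each of the levels $1,\dots,k$ and no others. Then $Z=p^{-1}(K_{k+1})$ is connected, and $G$ acts on it cocompactly, so it has two ends. The cover $X$ is obtained from $Z$ by attaching one copy of $Q\ssm K_{k+1}$ for each $g\in G$, along boundary circles. Hence $\cE(X)$ consists of the open set $G\times\cE(Q)$ and two further ends, and each neighborhood of either of these contains infinitely many whole sheets. So $X$ has no planar ends, and $\cE(X)$ has characteristic system $(\beta+1,2)$. Thus $X\cong S$, and Lemma~\ref{lem:metric} realizes $G$.
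\end{proof}

\end{document}
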